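\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nw}{\mathrm{new}}
\newcommand{\umod}[1]{(\mathbb{Z}/#1\mathbb{Z})^\times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}

\title[Coleman's conjecture for hypergeometric factors]
{Coleman's conjecture for the new factors of hypergeometric Jacobians}
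\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the cyclic covers of the projective line of given degree and
given local monodromy at $n$ branch points. Suppose that infinitely many
of the new parts of their Jacobians have complex multiplication. We prove
that $n\leq 18$, that this bound is sharp, and that only finitely many
families of covers, over all degrees and all $n$, have this property. The
same holds if infinitely many of the new parts lie in one isogeny class.
\end{abstract}
\maketitle

\section{Introduction}

All varieties in this paper are defined over $\cc$, and $N\geq 2$ is an
integer. The Legendre family $y^2=x(x-1)(x-\lambda)$ has infinitely many
members with complex multiplication (CM). One may ask how much of this
survives for the smooth projective curves
\begin{equation}\label{eq:curve}
 C_e:\quad y^N=\prod_{i=1}^n(x-e_i)^{a_i},\qquad
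 e=(e_1,\dots,e_n)\in M_{0,n},
\end{equation}
where a factor with $e_i=\infty$ is omitted. Here $n\geq4$, and the $a_i$
are nonzero elements of $\zz/N\zz$ which generate this group and have sum
zero. We call $(N,a)$ a \emph{datum}. The part of $J(C_e)$ that does not
come from a smaller cyclic cover is the \emph{new part} $J_e^\nw$. It is a
polarized abelian variety of dimension $\varphi(N)(n-2)/2$ with
multiplication by $\zz[\zeta_N]$. Up to isogeny, the Jacobian of any
abelian cover of $\pp^1$ is a product of new parts of cyclic covers.

For $y^N=f(x)$ with $f$ a cubic and $N$ a prime power, Xue and Yu
\cite{XY} classified the possible endomorphism algebras of the new part.
Our question is how often CM occurs. De Jong and Noot \cite{dJN} found
that it occurs infinitely often for cubics when $N=5$ or $7$. This
refuted the original form of Coleman's conjecture \cite{Col}, that there
are only finitely many CM Jacobians in each genus $g\geq4$. For $n=4$ the
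question goes back to Wolfart \cite{Wol}, and it is answered by the
theorem of Edixhoven and Yafaev \cite{EY} together with Takeuchi's list
of arithmetic triangle groups \cite{Tak}.

For $n\geq5$ one must also control all subfamilies of \eqref{eq:curve}.
Earlier work concerns the whole Jacobian. Moonen \cite{Mo10} determined
the data for which the full family of Jacobians is special. Coleman's
conjecture is known for hyperelliptic and superelliptic curves of genus
$g\geq8$ (\cite{LZ}, \cite{Mo22}, \cite{CLZ}), and a recent preprint of
J.~Chen \cite{Ch} proves it for all curves of genus $g\geq1000$. For
composite $N$ these results do not apply to $J^\nw_e$, because CM on the
new part imposes no condition on the other factors.

For $k\in\umod{N}$ put
\[
 p_k=\sum_{i=1}^n\Big\{\frac{ka_i}{N}\Big\}-1,\qquad
 q_k=p_{-k}=n-2-p_k,
\]
where $\{\cdot\}$ is the fractional part. These numbers give the
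generalized multiplication type of $J^\nw_e$ in the sense of \cite{XY}.
We call $k$ \emph{indefinite} if $p_kq_k>0$.

\begin{thm}[Main Theorem]\label{thm:main}
Let $(N,a)$ be a datum. Suppose that infinitely many pairwise
non-isomorphic polarized abelian varieties $J_e^\nw$ have CM, or that
infinitely many of them are isogenous to one another. Then the following
hold.
\begin{enumerate}
\item $n\leq18$, and if $n=18$ then $N=6$ and $a=\pm(1,\dots,1)$.
\item For every $k$ we have $\min(p_k,q_k)\leq5$, and
  $\min(p_k,q_k)\leq2$ if $n\geq13$.
\item $(N,a)$ belongs to a fixed finite set. In particular, $N$ and
  $\dim J^\nw_e$ are bounded by an absolute constant.
\end{enumerate}
Conversely, for $N=6$, $n=18$ and $a=(1,\dots,1)$, infinitely many
$J^\nw_e$ have CM.
\end{thm}

Let $\mathcal A$ be the Siegel modular variety that receives the period
map $e\mapsto J^\nw_e$. Its weakly special subvarieties are the totally
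geodesic algebraic subvarieties \cite{Mo98}. We call a datum
\emph{geodesic} if the image of $M_{0,n}$ contains a dense open subset of
a weakly special subvariety of positive dimension.

\begin{thm}\label{thm:geod}
Every geodesic datum satisfies \textup{(1), (2)} and \textup{(3)} of
Theorem~\ref{thm:main}.
\end{thm}

\begin{cor}\label{cor:super}
Consider the curves $y^N=f(x)$, where $f$ has degree $d\geq3$ and no
multiple roots. For all pairs $(N,d)$ with $d\geq19$, and for all but
finitely many of the other pairs, only finitely many of these curves have
a new part with CM, and only finitely many have their new part in a given
isogeny class.
\end{cor}

The proofs are completed in Section~\ref{sec:energy}.

\begin{exs}
(1) For $y^N=x(x-1)(x-\lambda)$, a unit $k$ is indefinite exactly when
$N/3<k<2N/3$. There is a single such pair $\pm k$ for
$N=5,7,8,9,12,14,15,16,18,22,24$. In these cases the new parts fill a
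Shimura curve, although the genus is as large as $22$.

(2) The new parts of the curves $y^6=(x^9-1)(x^9-\lambda)$ fill a Shimura
curve (Section~\ref{sec:example}). So the bound in (1) of
Theorem~\ref{thm:main} is larger than the bound $12$ familiar from the
lattices of Deligne--Mostow and Thurston (\cite{DM}, \cite{Th}).
\end{exs}

\begin{rem}
The proof of (3) uses a limiting argument and does not list the finite
set. Nor do we settle Coleman's conjecture for arbitrary curves of genus
$8\leq g<1000$.
\end{rem}

\begin{rem}
Two ideas come from \cite{Ch}. One is that, on a geodesic, the block of
the period matrix across a node has rank one. The other is to bound the
moving rank by $4$ by comparing two components of the square of the
Abel--Jacobi form. In \cite[Theorem 4.1]{Ch} the whole Jacobian moves on
a Shimura curve and the lift to the moduli of curves is unramified. We
need neither hypothesis, we work with one character at a time, and we
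also use the unitary part, which is what leads to the number $18$. No
result of \cite{Ch} is used. The energy in Section~\ref{sec:energy} is
modeled on the invariant of Kawazumi and Zhang (see \cite{Zh}), and the
reduction to curves adapts an argument of Moonen \cite{Mo22}.
\end{rem}

Section~\ref{sec:curves} describes the Hodge structure of $J^\nw_e$ and
its degenerations. In Section~\ref{sec:geod} we reduce to one-parameter
families and restrict the way their branch points can collide.
Section~\ref{sec:energy} proves a global relation among these collisions
and deduces the theorems. The extremal example is in
Section~\ref{sec:example}, and two arithmetic lemmas are deferred to
Section~\ref{sec:arith}.

\section{Hypergeometric curves and their new parts}\label{sec:curves}

\begin{sect}
We recall some standard facts (see \cite{DM}, \cite{Loo}). Fix
$k\in\umod N$ and choose the coordinate $x$ so that all $e_i$ are finite.
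Put $\mu_i=\{ka_i/N\}$ and $\Phi=\prod(x-e_i)^{-\mu_i}$. This is a
rational function on $C_e$, on which the generator
$\delta:y\mapsto\zeta_Ny$ of the deck group acts by $\zeta_N^{-k}$. Let
$V=V_k\subset H^1(C_e,\cc)$ be the corresponding eigenspace, so that
$H^1(J^\nw_e,\cc)=\bigoplus_kV_k$. The flat Hermitian form
$\langle\xi,\eta\rangle=i\int\xi\wedge\bar\eta$ on $V$ has signature
$(p,q)=(p_k,q_k)$, and
\[
 V^{1,0}=\{A\Phi\,dx\mid A\in\cc[x]_{p-1}\},\qquad
 V^{0,1}=\overline{V_{-k}^{1,0}}.
\]
Here $\cc[x]_j$ denotes the polynomials of degree at most $j$.

Let the points move with velocities $\dot e_j$. Then
\[
 \partial_t(A\Phi)=\Big(\dot A+A\sum_j\frac{\mu_j\dot e_j}{x-e_j}\Big)\Phi .
\]
By comparing poles, $\partial_t(A\Phi)\,dx-d(R\Phi)$ is holomorphic if
and only if
\begin{equation}\label{eq:interp}
 R\in\cc[x]_{p+1}\quad\text{and}\quad R(e_j)=-\dot e_jA(e_j)
 \text{ for all }j.
\end{equation}
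So $A\Phi\,dx$ is in the kernel of the Higgs field $V^{1,0}\to V^{0,1}$
exactly when such an $R$ exists. With $f=\prod(x-e_j)$, Lagrange
interpolation turns this into
\begin{equation}\label{eq:hankel}
 \sum_j\dot e_jA(e_j)B(e_j)/f'(e_j)=0\qquad\text{for all }B\in\cc[x]_{q-1}.
\end{equation}
\end{sect}

\begin{lem}\label{lem:torelli}
If some $k$ is indefinite, the period map has finite fibers. Otherwise it
is constant.
\end{lem}
\begin{proof}
If $pq>0$, the products $AB$ span $\cc[x]_{n-4}$. If \eqref{eq:hankel}
holds for all $A$, then $\dot e_j=G(e_j)$ with $G\in\cc[x]_2$, so the
tangent vector to $M_{0,n}$ is zero. If no $k$ is indefinite, the Hodge
decomposition is flat.
\end{proof}

The next lemma is a form of the Castelnuovo--de Franchis argument.

\begin{lem}\label{lem:flat}
Along a nonconstant disc in $M_{0,n}$, suppose that the kernels
$\mathcal K\subset V_k^{1,0}$ and $\mathcal K'\subset V_{-k}^{1,0}$ of
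the Higgs fields are nonzero flat subbundles. Then both have rank one.
\end{lem}
\begin{proof}
By symmetry it suffices to exclude
$u:=\operatorname{rank}\mathcal K\geq2$. Identify forms with their
polynomials. Fix $0\neq B\in\mathcal K'$, with $R'\in\cc[x]_{q+1}$ as in
\eqref{eq:interp}, and put $G=-R'/B$. For $A\in\mathcal K$ the polynomial
$RB-R'A$ has degree at most $n-2$ and vanishes at all $e_j$. Hence
$R=-GA$.

The polynomials $A$ for which $GA$ is a polynomial with values
$\dot e_jA(e_j)$ at the $e_j$ form an ideal of $\cc[x]$. The space
$\mathcal K$ is cut out of this ideal by a bound on the degree. So
$\mathcal K=Q\cdot\cc[x]_{u-1}$ for a polynomial $Q$, which we may assume
holomorphic in $t$ after shrinking the disc.

A flat section of $\mathcal K$ satisfies
\begin{equation}\label{eq:flow}
 \partial_t(A\Phi)+\partial_x(GA\Phi)=0 .
\end{equation}
For $A=Qc$ this reads $\partial_tc+Dc=0$, where $D=G\partial_x+h$ and $h$
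is a rational function independent of $c$. Therefore $D$ preserves
$\cc[x]_{u-1}$. Then $Gx^j=D(x^{j+1})-xD(x^j)$ lies in $\cc[x]_u$ for
$0\leq j\leq u-2$, so $G\in\cc[x]_2$. The leading term of
\eqref{eq:flow} at $e_j$ gives $\dot e_j=G(e_j)$ for general $t$. The
disc is therefore constant in $M_{0,n}$, a contradiction.
\end{proof}

\begin{sect}\label{sec:tree}
Consider an arc $e(t)$ in $M_{0,n}$, defined over the field $K$ of
convergent Laurent series, which tends to the boundary of
$\overline M_{0,n}$. After taking a root of $t$, the curves $C_{e(t)}$
degenerate to an admissible cover of a stable pointed curve of genus
zero. Let $\TT$ be the dual tree of the latter. A vertex $v$ corresponds
to a line $P_v$ with at least three special points (nodes or marked
points). An edge corresponds to a node $zz'=t^\ell$ and has length
$\ell$. It divides $\{1,\dots,n\}$ into two \emph{sides} $S$ and $S^c$.
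We call it \emph{trivial} if $a_S:=\sum_{i\in S}a_i$ is zero in
$\zz/N\zz$.

The new part has good reduction exactly when no edge is trivial. Indeed,
for a primitive character, the $1$-chains of the dual graph of the cover
have a basis indexed by the trivial edges. The $0$-chains have a basis
indexed by the unmarked vertices all of whose edges are trivial. If
there is a trivial edge, the former outnumber the latter.

A nontrivial edge gives, by Mayer--Vietoris, a flat orthogonal
decomposition $V=V_S\oplus V_{S^c}$. The space $V_S$ is the analogue of
$V$ for the configuration in which $S^c$ is merged into one point. It has
dimension $|S|-1\geq1$, and we write $(p_S,q_S)$ for its signature. The
projectors $\Pi_S$ onto $V_S$, for all $k$ together, define an
endomorphism of $H^1(J^\nw,\qq)$.

If no edge is trivial, then $V=\bigoplus_vV_v$, where $V_v$ is the
eigenspace in the cohomology of the cover of $P_v$. The limit Hodge
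structure is the direct sum of those of the $V_v$. The \emph{weight}
$\mu\in(0,1)$ of a special point of $P_v$ is the fractional part of the
sum of the $\mu_i$ lying at or beyond it. The signature of $V_v\neq0$ is
given by
\begin{equation}\label{eq:pv}
 p_v+1=\sum\mu,\qquad q_v+1=\sum(1-\mu),
\end{equation}
where the sums run over the special points of $P_v$.
\end{sect}

\begin{lem}\label{lem:zeros}
Let $S$ be a side of a nontrivial edge. Suppose that there is a $K$-space
of dimension $j\geq1$ of forms $A\Phi\,dx$, $A\in K[x]_{p-1}$, whose
classes lie in $V_{S^c}$ for all $t$. Then $j\leq p_{S^c}-q_S$.
\end{lem}
\begin{proof}
Take for $x$ a coordinate $z$ in which the points of $S$ have size
$O(|t|^\ell)$ and the other points stay away from $0$ and $\infty$.
Choose $\omega=A\Phi\,dz\neq0$ in the given space with
$A(1)=\dots=A(j-1)=0$. For general $\vartheta\in(0,\ell)$, one term of
its Laurent expansion dominates on the circle $|z|=|t|^\vartheta$:
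\[
 \omega=c(t)z^\sigma(1+o(1))\,dz/z,\qquad\sigma\notin\zz .
\]
Inside the circle $\omega=d(R\Phi)$, since its $V_S$-component vanishes.
Primitives are unique when the monodromy is nontrivial. Hence $R$ is
holomorphic and vanishes at $e_i$ for $i\in S$, and on the circle
$R\Phi=c(t)z^\sigma(1+o(1))/\sigma$. So $R/A$ has winding number one, and
$A$ has at least $|S|-1$ zeros inside. Thus $(|S|-1)+(j-1)\leq p-1$,
which is the assertion.
\end{proof}

\begin{cor}\label{cor:nosplit}
If $k$ is indefinite and $S$ is a side of a nontrivial edge, then $\Pi_S$
does not preserve $V^{1,0}$ for all $t$.
\end{cor}
\begin{proof}
Suppose that it does. The Gauss--Manin connection is regular, so $\Pi_S$
acts on forms by a $K$-linear projector, with kernel of dimension
$p_{S^c}$. Lemma~\ref{lem:zeros} gives $p_{S^c}q_S=0$, and likewise
$p_Sq_{S^c}=0$. Since $V_S$ and $V_{S^c}$ are nonzero, $V$ is definite.
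\end{proof}

\section{Totally geodesic families}\label{sec:geod}

In this section and the next, $(N,a)$ is a geodesic datum. By
Lemma~\ref{lem:torelli}, some $k$ is indefinite. We add a level structure
to $\mathcal A$, and let $M'\to M_{0,n}$ be the corresponding finite
\'etale cover.

\begin{prop}\label{prop:curve}
The image of $M'$ contains a dense open subset of a weakly special curve.
\end{prop}
\begin{proof}
Let $Z$ be a weakly special subvariety of least positive dimension that
has a dense open subset in the image. It is the finite image of a
quotient $\widetilde Z=\Gamma\backslash\mathcal D$, where $\mathcal D$ is
the symmetric domain of a semisimple $\qq$-group $\mathbf G$ without
compact $\qq$-factors. By real approximation, any weakly special
subvariety of $Z$ has a Hecke translate in $Z$ that meets the given open
set. So $Z$ has no proper weakly special subvariety of positive
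dimension. In particular $\mathbf G$ is almost simple over $\qq$.

Suppose that $\dim Z\geq2$. Then the boundary of the Baily--Borel
compactification $\widetilde Z^*$ has codimension at least two
\cite{BB}. Let $Y$ be the normalization of a component of
$\widetilde Z\times_{\mathcal A}M'$ that dominates $\widetilde Z$. It is
finite over $M_{0,n}$, hence affine, and it is quasi-finite over
$\widetilde Z$ by Lemma~\ref{lem:torelli}. By Zariski's main theorem $Y$
is open in the normalization $Y^*$ of $\widetilde Z^*$ in $\cc(Y)$. As
$Y$ is affine, $Y^*\setminus Y$ contains a divisor $E$. The general point
of $E$ lies over $\widetilde Z$.

An arc in $Y$ tending to such a point leaves $M_{0,n}$, and $J^\nw$ has
good reduction along it. By \ref{sec:tree} and
Corollary~\ref{cor:nosplit}, any $\Pi_S$ is an endomorphism of the limit
Hodge structure that does not persist on $\mathcal D$. There are only
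countably many Hodge loci, so the image of $E$ in $\widetilde Z$ lies in
a proper one. Its components are weakly special, and one of them has
dimension $\dim Z-1>0$. This is a contradiction.
\end{proof}

\begin{sect}\label{sec:normal}
We obtain a smooth projective curve $B$ and a nonconstant map
$B\to\overline M_{0,n}$ such that the preimage $B^\circ$ of $M_{0,n}$
maps dominantly to a weakly special curve $Z$. The set
$B\setminus B^\circ$ is not empty, since $M_{0,n}$ is affine. We replace
$B$ by a finite cover whenever convenient.

By Satake's description of geodesic discs in Siegel space (\cite{Sat};
see also \cite{VZ}), there are orthogonal decompositions of variations of
Hodge structure
\begin{equation}\label{eq:satake}
 V_k=(H\otimes T_k)\oplus U_k .
\end{equation}
Here $H$ is the uniformizing variation of $Z$, of rank two, and does not
depend on $k$. The local system $T_k$ is unitary of type $(0,0)$, and
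$U_k=U_k^{1,0}\oplus U_k^{0,1}$ is a sum of two unitary local systems. We
may assume that $T_k$ and $U_k$ have trivial local monodromy on $B$. Put
$r=\operatorname{rank}T_k$. The kernel of the Higgs field at a general
point is $U_k^{1,0}$. So Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:r}
 r=\min(p,q)\qquad\text{or}\qquad p=q=r+1 .
\end{equation}

Each $s\in B\setminus B^\circ$ has a tree $\TT_s$ with at least one edge.
We call $s$ \emph{interior} if $J^\nw$ has good reduction there, and a
\emph{cusp} otherwise. In a local coordinate $t$, the line $H^{1,0}$ is
spanned by $h_1+\tau h_0$, where $h_0$ and $h_1$ are flat. If $s$ is
interior, we take $h_0=\bar h_1$, and $\tau$ is holomorphic with a zero
of some order $\varepsilon_s>0$. If $s$ is a cusp, we take $h_0$
invariant under monodromy and $\tau=(\log t)/2\pi i$.

Let $\EE$ be the $\cc$-space of holomorphic forms with classes
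$(h_1+\tau h_0)\otimes\xi+\eta$, where $\xi\in T_k$ and
$\eta\in U_k^{1,0}$ are flat. Their periods lie in $\cc+\cc\tau$. A basis
of $\EE$ is a frame for the canonical extension of $V^{1,0}$. So
$\omega\mapsto\omega(0)$ identifies $\EE$ with the eigenspace of sections
of the dualizing sheaf of the limit curve. At an interior point, the
class of $\omega\in\EE$ has the form
\begin{equation}\label{eq:linear}
 \omega(0)+\tau\,\omega^*,\qquad
 \omega(0)\in\bigoplus_vV_v^{1,0},\quad\omega^*\in\bigoplus_vV_v^{0,1},
\end{equation}
with $\omega(0)$ and $\omega^*$ flat.
\end{sect}

\begin{prop}\label{prop:cusp}
At a cusp, every edge is trivial.
\end{prop}
\begin{proof}
Let $S$ be a side of a nontrivial edge, and let $k$ be indefinite. The
limit forms have no residues over this node, so each is a sum of forms
supported on the two sides. If $\omega(0)$ vanishes on one side, the
periods of $\omega$ on that side tend to zero. They lie in
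$\cc+\cc\log t$, so they vanish. Hence
$\EE=(\EE\cap V_S)\oplus(\EE\cap V_{S^c})$, contrary to
Corollary~\ref{cor:nosplit}.
\end{proof}

\begin{sect}
Now let $s$ be interior and $0\neq\omega\in\EE$. Near $P_v$ we have
$\omega=t^{m(v)}(\omega_v+O(t))$ with $\omega_v\neq0$. The
$V_v$-component of the class of $\omega$ is then
$t^{m(v)}([\omega_v]+O(t))$. At a special point of weight $\mu$, the
leading term of $\omega_v$ is a multiple of $z^\sigma dz/z$ with
$\sigma=1-\mu+\nu$ and $\nu\in\zz$. At marked points $\nu\geq0$. By
\eqref{eq:pv},
\begin{equation}\label{eq:degree}
 \sum\nu+\#\{\text{other zeros of }\omega_v\}=p_v-1 .
\end{equation}

On the annulus of an edge, write $\omega=\sum c_\sigma(t)z^\sigma dz/z$.
We extend $m$ to the edge by the concave function
$\vartheta\mapsto\min_\sigma(\ord c_\sigma+\vartheta\sigma)$, where
$0\leq\vartheta\leq\ell$. Its slope on leaving a vertex is the exponent
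$\sigma$ at that node. If an oriented edge has weight $\mu$ at its
initial vertex, the least possible positive slope is $1-\mu$. We call
this slope \emph{minimal}, and we let $\rho(v,w)$ be the sum of
$\ell(1-\mu)$ along the path from $v$ to $w$. If $p_v>0$ and $\omega(0)$
is a general element of $V_v^{1,0}$, then $m(v)=0$ and all slopes leaving
$v$ are minimal.
\end{sect}

\begin{lem}\label{lem:slopes}
Consider an edge at $v$, let $S$ be the side away from $v$, and suppose
that $\omega(0)\in V_{S^c}$. Orient this edge, and all edges beyond it,
away from $v$. Let $w$ be a vertex on the side $S$.
\begin{enumerate}
\item[(a)] All slopes of $m$ on these edges are positive. In particular
  $m(w)\geq m(v)+\rho(v,w)$.
\item[(b)] If $m(w)>\varepsilon_s$ or $q_w=0$, the $V_w$-component of
  $\omega$ vanishes for all $t$.
\item[(c)] Suppose that $m$ leaves $v$ toward $S$ with minimal slope,
  that $q_w>0$, and that $q_{w'}=0$ for all $w'$ strictly between $v$
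  and $w$. Then $m(v)+\rho(v,w)=\varepsilon_s$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:linear}, the $V_w$-component of $\omega$ is $\tau$ times a
constant vector of $V_w^{0,1}$. This proves (b). It also shows that
$[\omega_w]\in V_w^{0,1}$, and that $[\omega_w]=0$ unless
$m(w)=\varepsilon_s$.

In particular $\omega_w$ is not holomorphic, so it has a negative
exponent. Work inward from the ends of the tree. If the slopes leaving
$w$ are positive, the negative exponent belongs to the edge entering $w$.
By concavity, all slopes on that edge are positive. This proves (a).

By concavity and (a), a slope that starts out minimal stays so along its
edge. At the terminal vertex $w'$ the entering node then has $\nu=-1$,
and the other special points have $\nu\geq0$. Suppose that $\omega_{w'}$
is exact. Its primitive has the same exponents $\sigma$ at the special
points and no other poles, so $\sum\sigma\leq0$. By \eqref{eq:pv},
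$\sum\sigma=q_{w'}+\sum'\nu$, where $\sum'$ omits the entering node. Thus
$q_{w'}=0$ and all slopes leaving $w'$ are minimal.

Now $\omega_{w'}$ is exact whenever $q_{w'}=0$. So in (c) the slope is
minimal all the way to $w$, and $\omega_w$ is not exact. Hence
$m(w)=\varepsilon_s$.
\end{proof}

\begin{prop}\label{prop:local}
Let $s$ be interior and $k$ indefinite. For an edge of $\TT_s$ with
length $\ell$ and side $S$, we have:
\begin{enumerate}
\item $\{ka_S/N\}$ equals $\varepsilon_s/\ell$ or $1-\varepsilon_s/\ell$;
\item if $p_{S^c}\geq2$, then $q_S\leq1$;
\item if $p,q\geq3$, the side $S$ can be chosen so that $p_S,q_S\leq1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let the edge join $v$ to $w$, with $w$ on the side $S$.

(1) If $p_vq_w>0$, Lemma~\ref{lem:slopes}(c) for a general
$\omega(0)\in V_v^{1,0}$ gives $\rho(v,w)=\varepsilon_s$, which is the
claim. The case $p_wq_v>0$ is symmetric. Otherwise $V_v\oplus V_w$ is
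definite, and after replacing $k$ by $-k$ we may assume $q_v=q_w=0$. Let
$w'$ be a vertex with $q_{w'}>0$ nearest to the edge, say on the side of
$w$. The same lemma gives $\rho(v,w')=\varepsilon_s=\rho(w,w')$, which is
absurd.

(2) Let $\EE_1$ be the space of $\omega\in\EE$ with
$\omega(0)\in V_{S^c}$. It has dimension $p_{S^c}$. Among the vertices
$v'$ on the side $S^c$ with $p_{v'}>0$, choose one that minimizes
$\rho_0=\rho(v',v)$. By Lemma~\ref{lem:slopes}(a), $m(v)\geq\rho_0$ for
all $\omega\in\EE_1$.

Take $\omega_1$ with $\omega_1(0)$ general in $V_{v'}^{1,0}$. The
vertices after $v'$ on the path to $v$ have $p=0$. At such a vertex,
\eqref{eq:degree} and Lemma~\ref{lem:slopes}(a) show that a minimal
entering slope forces all leaving slopes to be minimal. So $\omega_1$ has
$m(v)=\rho_0$ and leaves $v$ toward $S$ with minimal slope. By
Lemma~\ref{lem:slopes}(c),
\[
 \rho_0+\rho(v,w')\geq\varepsilon_s
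\]
for every vertex $w'$ on the side $S$ with $q_{w'}>0$.

Let $\mu$ be the weight of the given edge at $v$. Let
$\EE_2\subset\EE_1$ be the hyperplane on which the coefficient of
$t^{\rho_0}z^{1-\mu}dz/z$ vanishes. A nonzero $\omega\in\EE_2$ either has
$m(v)>\rho_0$ or leaves $v$ with a slope that is not minimal. In both
cases $m(w')>\rho_0+\rho(v,w')$ on the whole side $S$. By
Lemma~\ref{lem:slopes}(b), the class of $\omega$ lies in $V_{S^c}$ for
all $t$. Lemma~\ref{lem:zeros}, applied to $\EE_2\otimes K$, gives
$p_{S^c}-1\leq p_{S^c}-q_S$.

(3) Choose $S$ with $p_{S^c}\geq2$. Then $q_S\leq1$, so $q_{S^c}\geq2$.
Part (2) for $-k$ gives $p_S\leq1$.
\end{proof}

\section{Logarithmic energy and proofs of the theorems}\label{sec:energy}

\begin{sect}
Let $\mathcal C\to B^\circ$ be the family \eqref{eq:curve}, normalized by
$(e_1,e_2,e_n)=(0,1,\infty)$, and fix $V=V_k$. The relative Jacobian is
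locally a constant family of real tori, with holomorphic horizontal
leaves. So a flat section $\xi$ of $V$ defines a closed $1$-form on it.
Pull this form back by $P\mapsto[\delta P]-[P]$ and divide by
$\zeta_N^{-k}-1$. We get a closed $1$-form $\mm(\xi)$ on $\mathcal C$
with the following properties.
\begin{itemize}
\item On each fiber it is the harmonic representative of $\xi$.
\item At the points over $b\in B^\circ$ it has type $(1,0)$ if
  $\xi\in V_b^{1,0}$, and type $(0,1)$ if $\xi\in V_b^{0,1}$.
\item $\delta^*\mm(\xi)=\zeta_N^{-k}\mm(\xi)$. In particular $\mm(\xi)$
  restricts to zero on the curve $x=\infty$, which is fixed pointwise by
  a nontrivial power of $\delta$.
\end{itemize}
Define a closed, $\delta$-invariant $2$-form $M$ with values in $\End V$
by
\[
 \langle M\xi,\eta\rangle=i\,\mm(\xi)\wedge\overline{\mm(\eta)} .
\]
On a fiber, $M$ preserves the Hodge decomposition, is positive
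semidefinite for the Hodge metric, and has integral $1$.

Let $W\subset\Sym^2V\subset V\otimes V$ be a nonzero subvariation of
Hodge structure, with orthogonal projector $\pi_W$. For $X,Y\in\End V$
put
\[
 F_W(X,Y)=\frac{\tr\big((X\otimes Y)\pi_W\big)}{\dim W},\qquad
 F_W(X)=F_W(X,X).
\]
Let $M_1,M_2$ be the two pullbacks of $M$ to
$\mathcal C\times_{B^\circ}\mathcal C$. The \emph{energy} of $W$ is
\[
 G_W(b)=-\int_{C_b\times C_b}\log|x_1-x_2|\;F_W(M_1,M_2).
\]
\end{sect}

\begin{lem}\label{lem:harmonic}
The function $G_W$ is harmonic on $B^\circ$.
\end{lem}
\begin{proof}
The form $\Omega=F_W(M_1,M_2)$ is closed, because $\pi_W$ is flat. The
components of $M$ that preserve the Hodge decomposition have type
$(1,1)$. Those from $V^{1,0}$ to $V^{0,1}$ and back have types $(2,0)$
and $(0,2)$. Since $\pi_W$ preserves the Hodge decomposition, $\Omega$
has type $(2,2)$.

The divisor of $x_1-x_2$ is supported on the graphs of the deck
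transformations and on $x_1=\infty$ and $x_2=\infty$. On the last two,
$\Omega$ restricts to zero. On a graph we have $M_1=M_2$, and
$M\otimes M$ kills $\Sym^2V$ because $\mm(\xi)\wedge\mm(\xi)=0$. So
$\Omega$ restricts to zero there too. The Poincar\'e--Lelong formula
gives $dd^c(\log|x_1-x_2|\,\Omega)=0$, and we push this forward to
$B^\circ$.
\end{proof}

\begin{sect}\label{sec:mass}
Write $\mathcal H=H\otimes T$, with $T=T_k$ and $U=U_k$. We use those of
the subvariations
\begin{gather*}
 W_1=\Sym^2H\otimes\Sym^2T,\qquad W_2=\wedge^2H\otimes\wedge^2T,\\
 W_3=\mathcal H\cdot U,\qquad W_4=\Sym^2U
\end{gather*}
that are nonzero, and we put $F_j=F_{W_j}$. Near
$s\in B\setminus B^\circ$, trivialize $V$ by unit vectors of $H^{1,0}$
and $H^{0,1}$ and by flat orthonormal frames of $T$, $U^{1,0}$ and
$U^{0,1}$. In this frame the $\pi_{W_j}$ are constant matrices.

Root $\TT_s$ at the vertex carrying $e_n$, and make an affine change of
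$x$ over $K$ so that $x$ is a coordinate on the root component. Let $y$
be a point inside an edge, at distance $|y|$ from the root, and let $e_i$
lie beyond $y$. Let $D_y$ be the part of the curve where
$|x-e_i|<|t|^{|y|}$, and put
\[
 M(y)=\lim_{t\to0}\int_{D_y}M,\qquad L=-\log|t| .
\]
To compute this limit, note that on the annulus of an edge a form
$\omega\in\EE$ satisfies
\begin{equation}\label{eq:annulus}
 \omega=\big(c_0+O(|z|^{1/N})+O(|t^\ell/z|^{1/N})\big)\,dz/z ,
\end{equation}
with $c_0=0$ if the edge is nontrivial.

If $s$ is interior, all the mass goes to the vertices. So $M(y)=\Pi_S$,
where $S$ is the side beyond $y$.

Let $s$ be a cusp. Classes invariant under monodromy have zero periods
on the vanishing cycles. So the forms in $U$ have $c_0=0$, and their mass
goes to the vertices. The classes $(h_1+\tau h_0)\otimes\xi$ and
$(h_1+\bar\tau h_0)\otimes\xi$ have the same squared norm, which is of
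order $L$. They also have the same periods on the vanishing cycles. By
\eqref{eq:annulus} for $k$ and $-k$, their mass is spread uniformly along
each edge, with the same density. Therefore
\begin{equation}\label{eq:cuspmass}
 M(y)=\big(1_H\otimes M_T(y)\big)\oplus M_U(y),
\end{equation}
where $M_T$ and $M_U$ are Hermitian. On each edge $M_T$ is affine, with
derivative of rank at most one. The total mass is $1$, so this derivative
is nonzero on some edge. Hence, if $r\geq2$, then $M_T(y)$ is non-scalar
on some interval.
\end{sect}

\begin{prop}\label{prop:relation}
If $c_j$ are constants with $\sum c_j=0$, then
\[
 \sum_{s\in B\setminus B^\circ}\int_{\TT_s}\sum_jc_jF_j(M(y))\,dy=0 .
\]
\end{prop}
\begin{proof}
Each $F_j(M_1,M_2)$ has fiber integral $1$. So the harmonic function
$G=\sum c_jG_{W_j}$ is not affected by affine changes of $x$. Near $s$,
the difference
\[
 -\log|x_1-x_2|-L\int_{\TT_s}1_{D_y}(x_1)1_{D_y}(x_2)\,dy
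\]
is bounded uniformly in $t$, apart from logarithmic singularities at
$\infty$ and along the diagonal. Here distances are measured in a
coordinate of $P_v$ near a vertex, and in $\log z$ on an annulus.

Near a vertex, the densities of the entries of $M$ are bounded in
$L^{1+c}$ for some $c>0$, since all $\mu_i<1$. On an annulus put
$\lambda=-\log|z|\in[0,\ell L]$. By \eqref{eq:annulus}, the densities
with respect to $\log z$ are
$O(e^{-\lambda/N}+e^{-(\ell L-\lambda)/N}+L^{-1})$. So the difference
above contributes $O(1)$ to $G$. Dominated convergence now gives
\[
 G=L\int_{\TT_s}\sum_jc_jF_j(M(y))\,dy+o(L).
\]
The coefficients of $L$ add up to zero, by the residue theorem for
$\partial G$.
\end{proof}

\begin{prop}\label{prop:rank}
For every $k$ we have $r\leq4$. If $n\geq13$, then $\min(p,q)\leq2$.
\end{prop}
\begin{proof}
We may assume $p,q\geq3$, so that $r\geq2$ by \eqref{eq:r}. We apply
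Proposition~\ref{prop:relation} to
\[
 \Theta=F_1-F_2\quad\text{and, if $U\neq0$, to}\quad
 \Theta'=\tfrac32F_1-\tfrac12F_2-2F_3+F_4 .
\]
For $X\in\End V$, let $\theta_{\mathcal H}$ and $\theta_U$ be the traces
of its two diagonal blocks, divided by their sizes. Then
$F_j(1-X)=F_j(X)+1-2F_j(X,1)$, and $F_j(X,1)$ equals
$\theta_{\mathcal H}$, $\theta_{\mathcal H}$,
$(\theta_{\mathcal H}+\theta_U)/2$, $\theta_U$ for $j=1,2,3,4$. So
$\Theta$ and $\Theta'$ are invariant under $X\mapsto1-X$. Below we use
that the traces of $X\otimes Y$ compressed to $\Sym^2$ and to $\wedge^2$
are $(\tr X\tr Y\pm\tr XY)/2$.

\emph{Step 1: cusps.} Let $X_0$ be the traceless part of $M_T(y)$. From
\eqref{eq:cuspmass},
\[
 F_1=\theta_{\mathcal H}^2+\frac{\tr X_0^2}{r(r+1)},\quad
 F_2=\theta_{\mathcal H}^2-\frac{\tr X_0^2}{r(r-1)},\quad
 F_3=\theta_{\mathcal H}\theta_U,\quad F_4\geq\theta_U^2 .
\]
So $\Theta$ and $\Theta'$ are nonnegative, and they are positive where
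$X_0\neq0$. By \ref{sec:mass}, every cusp contributes a positive amount
to both sums.

\emph{Step 2: interior points.} By the invariance above and
Proposition~\ref{prop:local}(3), we may replace $M(y)$ by $\Pi_S$ with
$p_S,q_S\leq1$. Let $\Pi^+,\Pi^-\in\End T$ be its compressions to
$H^{1,0}\otimes T$ and $H^{0,1}\otimes T$. They are positive semidefinite
of rank at most one. Let $\alpha$ and $\beta$ be their traces, and put
$\kappa=\tr\Pi^+\Pi^-\geq0$. If $\alpha=\beta=0$, then $V_S$ is a flat
Hodge substructure of $U$, contrary to Corollary~\ref{cor:nosplit}. So
$(\alpha,\beta)\neq(0,0)$. We find
\begin{equation}\label{eq:F12}
 F_1=\frac{2\alpha^2+2\beta^2+\alpha\beta+\kappa}{3r(r+1)},\qquad
 F_2=\frac{\alpha\beta-\kappa}{r(r-1)},
\end{equation}
and hence
\begin{equation}\label{eq:Theta}
 \Theta\geq\frac{2\big((r-1)(\alpha-\beta)^2+(r-4)\alpha\beta\big)}
 {3r(r^2-1)} .
\end{equation}
If $r\geq5$, every point of $B\setminus B^\circ$ contributes a positive
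amount to the sum for $\Theta$. This contradicts
Proposition~\ref{prop:relation}, so $r\leq4$.

\emph{Step 3.} Suppose that $n\geq13$. Then $p+q\geq11$, so the second
alternative of \eqref{eq:r} is excluded. Replacing $k$ by $-k$ if
necessary, we have $r=p\in\{3,4\}$, and $U=U^{0,1}$ has rank
$u=n-2-2r>0$. At an interior edge, $\alpha=p_S\in\{0,1\}$, and the trace
of $\Pi_S$ on $U$ is $\gamma=q_S-\beta$. As $\Pi_S$ has rank at most one
on $V^{0,1}$,
\[
 F_3=\frac{(\alpha+2\beta)\gamma}{2ru},\qquad
 F_4=\frac{2\gamma^2}{u(u+1)} .
\]
By Step 1, it suffices to show that $\Theta'>0$ on every interior edge.

Let $r=4$. By \eqref{eq:Theta}, the relation for $\Theta$ forces
$\alpha=\beta$ on every such edge. Then $\alpha=\beta=1$ and $\gamma=0$,
so $\Theta'=F_1+\Theta/2>0$.

Let $r=3$, so that $u\geq5$. By \eqref{eq:F12},
\[
 \Theta'\geq\frac{2\alpha^2+2\beta^2-\alpha\beta}{24}
 -\frac{(\alpha+2\beta)\gamma}{3u}+\frac{2\gamma^2}{u(u+1)} .
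\]
If $\alpha=0$, the right side is a positive definite quadratic form in
$(\beta,\gamma)$, because $2(u+1)<3u$. If $\alpha=1$, the first term is
at least $5/64$. The term subtracted is at most
$(1+2\beta)(1-\beta)/15\leq3/40<5/64$. So $\Theta'>0$ in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geod}]
Part (2) follows from Proposition~\ref{prop:rank} and \eqref{eq:r}. Part
(1) then follows from Lemma~\ref{lem:average}.

For (3), let $\mathscr S$ be the set of sides of the edges of all the
trees $\TT_s$. We claim that their indicator vectors span $\rr^n$. On
$\overline M_{0,n}$ the cotangent classes $\psi_i$ and the boundary
divisors $\Delta_S$ satisfy the standard relations
\[
 \psi_i=\sum_{S\ni i,\ S\not\ni j,l}\Delta_S,\qquad
 \psi_i+\psi_j=\sum_{S\ni i,\ S\not\ni j}\Delta_S
\]
for distinct $i,j,l$. The curve $B$ meets the boundary without lying in
it, so the first relation gives $\deg_B\psi_i>0$ for every $i$. For
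$b\in\rr^n$ with $\sum b_i=0$, the second gives
\[
 \sum_ib_i^2\psi_i=\sum_{\{S,S^c\}}\Big(\sum_{i\in S}b_i\Big)^2\Delta_S .
\]
If $b$ is orthogonal to all $S\in\mathscr S$, taking degrees on $B$ shows
that $b=0$. This proves the claim.

Suppose that there are infinitely many geodesic data. By (1), there is a
sequence of them with $n$ and $\mathscr S$ fixed and $N\to\infty$. The
vectors of $\mathscr S$ generate a fixed subgroup of finite index in
$\zz^n$. So, along a subsequence, the order $N_S$ of $a_S$ tends to
infinity for some fixed $S\in\mathscr S$. By
Proposition~\ref{prop:cusp}, this $S$ occurs at an interior point. By
Proposition~\ref{prop:local}(1), the proportion of indefinite $k$ is at
most $2/\varphi(N_S)$, which tends to zero. This contradicts
Lemma~\ref{lem:proportion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a Siegel modular variety, the components of the Zariski closure of a
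set of CM points are special \cite{Ts}. The components of the closure of
a subset of an isogeny class are weakly special \cite{RY}. Under either
hypothesis, the image of $M_{0,n}$ therefore meets some weakly special
$Z$ of positive dimension in a dense subset. The image is constructible,
so the datum is geodesic and Theorem~\ref{thm:geod} applies. The converse
statement is Proposition~\ref{prop:example}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:super}]
Here $n=d$ or $d+1$. Any unit $k$ with $N/3<k<2N/3$ is indefinite, and
such a unit exists unless $N\in\{3,4,6,10\}$ \cite[Proposition 5.1]{XY}.
By Lemma~\ref{lem:average} there is also an indefinite $k$ whenever
$d\geq7$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:torelli}.
\end{proof}

\section{Automorphisms and the extremal example}\label{sec:example}

\begin{prop}\label{prop:example}
The new parts of the curves $y^6=(x^9-1)(x^9-\lambda)$, $\lambda\neq0,1$,
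form a dense open subset of a Shimura curve. In particular, infinitely
many of them have CM.
\end{prop}
\begin{proof}
Here $n=18$. The two spaces $V_{\pm1}^{1,0}$ have bases
\[
 x^i\,dx/y\quad(0\leq i\leq1),\qquad x^j\,dx/y^5\quad(0\leq j\leq13).
\]
Their tensor product is the cotangent space of the special subvariety
defined by the action of $\zz[\zeta_6]$. The automorphisms
\[
 (x,y)\mapsto(\zeta_9x,y),\qquad
 (x,y)\mapsto(\lambda^{1/9}/x,\ \lambda^{1/6}y/x^3)
\]
commute with $\delta$. The invariants of the first one in the tensor
product are given by $i+j+2\equiv0\pmod9$, that is, by $(i,j)=(0,7)$ and
$(1,6)$. Up to scalars, the second one sends $(i,j)$ to $(1-i,13-j)$, so
it interchanges these two lines. The special subvariety on which all
three automorphisms persist therefore has dimension at most one. It
contains the family, which is not constant by Lemma~\ref{lem:torelli}.
\end{proof}

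\section{Arithmetic results}\label{sec:arith}

\begin{lem}\label{lem:average}
Let $(N,a)$ be any datum. If no $k$ is indefinite, then $n\leq6$. If
$\min(p_k,q_k)\leq2$ for all $k$, then $n\leq18$, with equality only if
$N=6$ and $a=\pm(1,\dots,1)$.
\end{lem}
\begin{proof}
Let $m\geq2$. The polynomial $B_2(x)=x^2-x+1/6$ satisfies
$\sum_{j=0}^{m-1}B_2(j/m)=1/(6m)$. By M\"obius inversion, the mean of
$x(1-x)$ over the reduced fractions in $(0,1)$ with denominator $m$ is
\[
 \frac16-\frac1{6m\varphi(m)}\prod_{l\mid m,\ l\text{ prime}}(1-l).
\]
The product is negative if $m$ is a prime power, and its absolute value
is always at most $\varphi(m)$. So the mean is at least $5/36$, with
equality only for $m=6$. On the other hand, by concavity,
\[
 \sum_i\mu_i(1-\mu_i)\leq(p_k+1)(q_k+1)/n,
\]
with equality only if all $\mu_i$ are equal.

Average this over $k$. If no $k$ is indefinite, we get
$5n^2\leq36(n-1)$, so $n\leq6$. If $\min(p_k,q_k)\leq2$ for all $k$ and
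$n\geq6$, we get $5n^2\leq108(n-3)$, so $n\leq18$. If $n=18$, all the
inequalities are equalities, so the $a_i$ are equal and have order $6$.
\end{proof}

For triangle groups, statements like the next one go back to Waterman
and Maclachlan \cite{WM}.

\begin{lem}\label{lem:proportion}
Consider a sequence of data with $n$ fixed, each having an indefinite
$k$. Then the proportion of indefinite $k\in\umod N$ does not tend to
zero.
\end{lem}
\begin{proof}
Multiplying each $a$ by a unit, we may assume that $k=1$ is indefinite.
Put $\mathbf x=a/N\in(\rr/\zz)^n$. A unit $k$ is indefinite exactly when
$k\mathbf x$ lies in the open set
\[
 \mathcal O=\Big\{(x_i)\ \Big|\ x_i\neq0\text{ for all }i,\quad
 \tfrac32<\sum\{x_i\}<n-\tfrac32\Big\}.
\]
By a diagonal argument we may assume that, for each $b\in\zz^n$, either
$b\cdot\mathbf x$ is eventually constant or its order tends to infinity.
The vectors $b$ of the first kind form a subgroup $\Lambda$, which is
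finitely generated. Hence almost all terms $\mathbf x$ lie in one coset
$\mathcal X$ of the compact group $\Lambda^\perp$. In particular
$\mathcal X\cap\mathcal O$ is not empty, so it has positive Haar measure
in $\mathcal X$.

Let $N_0$ be the order of the eventual restriction of $\mathbf x$ to
$\Lambda$. For $k\equiv1\pmod{N_0}$ the points $k\mathbf x$ lie in
$\mathcal X$. For $b\notin\Lambda$, put
$\zeta=\exp(2\pi i\,b\cdot\mathbf x)$. The mean of $\zeta^k$ over these
$k$ is the trace of $\zeta$ from $\qq(\zeta,\zeta_{N_0})$ to
$\qq(\zeta_{N_0})$, divided by the degree of this extension. Computing
the trace one prime at a time shows that it has absolute value at most
one, while the degree tends to infinity. By Weyl's criterion, the points
$k\mathbf x$ become equidistributed in $\mathcal X$. They account for the
fixed proportion $1/\varphi(N_0)$ of all units, and the lemma follows.
\end{proof}

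\end{document}
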